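# Network equilibria on graphons are nearly i.i.d.: network-free inference for every statistic at every sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Lunde (2026) proved that the mean of $n$ responses from a linear autoregression on an $N$-node graphon behaves as under independent sampling, provided $n/N\to0$ and degrees are at least logarithmic. We show that the whole sample does. We study nonlinear network equilibria with idiosyncratic noise, on graphons that may be unbounded, at every sparsity level from nearly empty to complete. Our main theorem is that the type and response of one node have mutual information $O(1/N)$ with the types, responses and mutual links of all other nodes. Any $n$ nodes are therefore within $O(\sqrt{n/N})$ in total variation of an i.i.d. sample that is independent of the rest of the network. When $n/N\to0$, every procedure that is valid for i.i.d. data remains valid, including sample splitting and inference after selection. The condition $n/N\to0$ is sharp, and without noise the conclusion can fail as soon as $n\gg\sqrt N$. The entire population has bounded relative entropy with respect to an i.i.d. sample, so consistency and rates of convergence always transfer, and the dependence cannot be consistently detected without the network. The total variation and contiguity statements also hold for the linear autoregression when degrees are at least logarithmic. The proof inserts one node into the system and applies a modified logarithmic Sobolev inequality to the resulting likelihood ratio.

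## 1. Introduction

Analysts routinely apply methods designed for independent data to people who influence one another through an unrecorded network. Li and Lunde (2026) gave a justification in one important case. For a heterogeneous linear autoregression on a sparse graphon, the ordinary $t$-interval is valid when the sample is a vanishing fraction of the population. They conjectured that the phenomenon extends beyond that model, and they asked whether sample splitting and inference after selection remain valid.

Their theorem concerns means and smooth functions of means. Most data analysis involves more: quantiles, density estimates, penalized regression, the bootstrap, or a learning algorithm followed by a test. One could look for a separate limit theorem for each of these. The more basic question is whether the *data* are close to independent in total variation, since that would settle all of them together.

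There is reason to doubt it. For a general exchangeable population, approximation in total variation requires $n=o(\sqrt N)$ (Diaconis and Freedman, 1980). On a graph of bounded degree, a sample with $n\gg\sqrt N$ contains many adjacent pairs, and each such pair is strongly dependent. This is why Li and Lunde reach $n=o(N)$ by restricting attention to the mean.

We show that this restriction is unnecessary when responses contain idiosyncratic noise. The dependent pairs are present, but no test can find them. Once the graph is averaged over, the total dependence among all $N$ nodes is bounded by a constant, measured in relative entropy, and a sample of size $n$ carries at most a fraction $n/N$ of that bound. The constant does not depend on the sparsity. The responses may be nonlinear and multivariate, and the latent types may be revealed.

Section 2 states the results, Section 3 outlines the argument, and Section 4 lists what remains open. Complete proofs are in the appendix.

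### 1.1 Model

**Definition 1.1 (Graphon).** Let the types $\xi_1,\dots,\xi_N$ and the variables $U_{ij}=U_{ji}$, $i<j$, be independent and uniform on $[0,1]$. For a symmetric measurable $w\ge0$ and $\rho\in(0,1]$, set
$$A_{ij}=\mathbf 1\{U_{ij}\le\rho\,w(\xi_i,\xi_j)\},\qquad A_{ii}=0 .$$
Write $d_i$ for the degrees and $P_{ij}=A_{ij}/d_i$, with zero rows at isolated nodes.

**Definition 1.2 (Network equilibrium).** Given $(\xi,U)$, let $\varepsilon_1,\dots,\varepsilon_N\in\mathbb R^q$ be independent, with $\varepsilon_i$ having density $f(\cdot\mid\xi_i)$. For measurable maps $\varphi:[0,1]\times\mathbb R^q\to\mathbb R^{q'}$ and $F:[0,1]\times\mathbb R^{q'}\to\mathbb R^q$, the responses solve
$$Y_i=F(\xi_i,M_i)+\varepsilon_i,\qquad M_i=\sum_jP_{ij}\,\varphi(\xi_j,Y_j).\tag{1.1}$$

All of $w,\rho,F,\varphi,f$ may depend on $N$. The noise enters the equilibrium and propagates through the network, so it is not measurement error.

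The *observation* at node $i$ is $O_i=(\xi_i,Y_i)$, and $\nu=\nu_N$ denotes its law. Including the type only strengthens our results. Any function of $O_i$, such as a covariate paired with a censored or binary outcome, is covered automatically. For $T\subseteq[N]$, write $O_T=(O_i)_{i\in T}$. The *record* of $T$ is
$$\mathcal G_T=\big(O_T,\ (A_{ij})_{i,j\in T}\big).$$

### 1.2 Related work

**Limit theory for network data.** Kojevnikov, Marmer and Song (2021) and Leung and Moon (2026) prove normal approximations for averages under weak-dependence or stabilization conditions. Li and Lunde (2026) is the closest work and our starting point. From it we take the graph-averaged formulation, the comparison with a graph from which one node is deleted, and the use of reversibility to control hubs. Their resampling of vertex blocks, which we also use, goes back to Borgs et al. (2008) and Lin, Lunde and Sarkar (2020). Cross-fitting for particular estimators with dependent units is studied by Emmenegger et al. (2022) and Balkus, Laith and Hejazi (2026).

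**Finite de Finetti theorems.** Han and Niles-Weed (2024) showed that noise can improve the Diaconis–Freedman range from $o(\sqrt N)$ to $o(N)$. They pass an exchangeable sequence through independent channels and compare the output with a mixture of product laws. Here the noise feeds back through the graph, so it does not act as an independent channel, and the comparison is with a single product law.

**Propagation of chaos.** For mean-field systems, a bounded global relative entropy and the resulting independence of $o(N)$ particles go back to Ben Arous and Zeitouni (1999). See Jabin and Wang (2018), Lacker (2023) and Jalowy, Löwe and Terveer (2026) for later developments. For diffusions on a fixed $m$-regular graph, Lacker, Yeung and Zhou (2024) bound the average entropy of $n$ particles by a multiple of $(n/m+1)\{n^2/(Nm)+n/m^2\}$, which vanishes only for diverging degrees. The fluctuation theorem of Shkolnikov and Yeung (2026) needs $m\gg\sqrt N$. At bounded degree, Oliveira, Reis and Stolerman (2020) and Lacker, Ramanan and Wu (2023) obtain weak asymptotic independence of a fixed number of randomly chosen nodes.

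**Summary.** We know of no earlier bound of mean-field order for a graph-averaged network equilibrium that holds uniformly in the sparsity. The likelihood ratio we use is an analogue of the conditional intensity of Papangelou (1974). The inequality we apply to it is a standard tool of the entropy method (Boucheron, Lugosi and Massart, 2013).

## 2. Main results

### 2.1 Conditions

We write $|\cdot|$ for the Euclidean or operator norm and $\nabla$ for the derivative in the second argument. Fix $c_0>0$, $\bar\gamma<1$ and $K,K_1\ge1$.

**Assumption 2.1.**

- **(A1)** $c_0\le w\le1/\rho$ and $\iint w^4\le K$.
- **(A2)** $F(x,\cdot)$ is $C^3$, and it and its first three derivatives are bounded by $K$. The map $\varphi(x,\cdot)$ is $C^2$, with $|\varphi(x,0)|,|\nabla\varphi|,|\nabla^2\varphi|\le K$. For all arguments, $|\nabla F(x,m)\,\nabla\varphi(x',y)|\le\bar\gamma$.
- **(A3)** $f>0$ and $\log f(\cdot\mid x)$ is locally Lipschitz. Let $\eta(x,e)$ be its Lipschitz constant on the ball of radius $4K$ about $e$, and set $\omega(x,e)=(1+|e|)\exp\{2K\eta(x,e)\}$. Then $\sup_x\int\omega(x,e)^{22}f(e\mid x)\,de\le K_1$.

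Condition (A1) allows hubs and puts no restriction on $N\rho$, which may vanish, stay bounded, or be of order $N$. The last part of (A2) is the contraction that makes (1.1) uniquely solvable. Condition (A3) holds, for every $K$, for Gaussian, logistic and Laplace noise with scales bounded above and below. The exponent 22 is not optimized.

The following models satisfy (A2).

- *Saturating best responses*, such as $Y_i=z(\xi_i)+\gamma(\xi_i)\tanh\{(PY)_i\}+\varepsilon_i$, with $z$ bounded and $|\gamma|\le\bar\gamma$.
- *Linear-in-means models with bounded smooth features*, including neighbors' covariates. Here $M_i$ stays in a bounded set, so an affine $F$ can be truncated outside it. When $\varphi$ is bounded, an arbitrary unbounded input $z(\xi_i)$ may be added, by working with $Y_i-z(\xi_i)$.
- *Network time series over a fixed horizon.* Let the $t$th coordinate of $F$ depend only on neighborhood averages from earlier times. Then $\nabla F\nabla\varphi$ is strictly lower triangular. Multiplying the $t$th response by $\lambda^t$ for small $\lambda$ gives the contraction, however strong the peer effects are.

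### 2.2 The information bound

Write $I$ for mutual information, $\mathrm{KL}$ for relative entropy and $\mathrm{TV}$ for total variation distance. Throughout, $N\ge4$, and $S\subseteq[N]$ is a deterministic set of $n$ nodes.

**Theorem 2.2 (Information bound).** Under (A1)–(A3) there is a constant $C=C(\bar\gamma,c_0,K,K_1,q,q')$, not depending on $N$ or $\rho$, such that
$$I\big(O_1;\ \mathcal G_{[N]\setminus\{1\}}\big)\le\frac CN .\tag{2.1}$$
Consequently, for every $S$,
$$\mathrm{KL}\Big(\mathrm{Law}(O_S,\mathcal G_{S^c})\ \Big\|\ \nu^{\otimes n}\otimes\mathrm{Law}(\mathcal G_{S^c})\Big)\le C\,\frac nN .\tag{2.2}$$
In particular, $\mathrm{KL}\big(\mathrm{Law}(O_1,\dots,O_N)\,\|\,\nu^{\otimes N}\big)\le C$.

The record $\mathcal G_{S^c}$ contains everything observable about the other nodes, except their links to $S$. At bounded degree, node 1 may depend strongly on its few neighbors. Theorem 2.2 says that, if one is not told who they are, even complete knowledge of everyone else is almost useless for predicting $O_1$.

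**Corollary 2.3 (Transfer from i.i.d. data).** Under (A1)–(A3):

(a) $\mathrm{TV}\big(\mathrm{Law}(O_S,\mathcal G_{S^c}),\ \nu^{\otimes n}\otimes\mathrm{Law}(\mathcal G_{S^c})\big)\le C\sqrt{n/N}$.

(b) For any $n\le N$, if $\nu^{\otimes n}(E_N)\to0$ then $\Pr(O_S\in E_N)\to0$.

By (a), a confidence set with coverage $1-\alpha$ for i.i.d. data from $\nu$ has coverage at least $1-\alpha-C\sqrt{n/N}$ for network data. The bound is the same for every procedure, whether or not it is smooth, low-dimensional or asymptotically normal. By (b), every consistency statement and every $O_P$ rate that holds for i.i.d. samples from $\nu_N$ holds for network data, even when $n=N$.

### 2.3 The linear spatial autoregression

The linear model has unbounded $F$, but it can be reduced to Theorem 2.2 in the sparsity regime of Li and Lunde (2026).

**Theorem 2.4 (Linear model).** Let
$$Y_i=\gamma(\xi_i)\,(PY)_i+z(\xi_i)+\varepsilon_i,\qquad|\gamma|\le\bar\gamma<1,\quad|z|\le L .$$
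Assume (A1) and $c_0(N-1)\rho\ge4\log N$. Assume also that $\mathbb E[e^{|\varepsilon_i|/L}\mid\xi_i]\le2$, and that (A3) holds for every $K$, with $K_1$ depending on $K$ but not on $N$. Then both conclusions of Corollary 2.3 hold.

**Remark 2.5 (Comparison).** This is their model with input $Z_i=z(\xi_i)+\varepsilon_i$. The assumptions are not nested. They need no density for the input, and they identify the Gaussian limit of the mean when $n/N\to c>0$, which we do not. We need a noise component, and in return we control the joint law.

### 2.4 Immediate consequences

The next three results hold in the setting of either Theorem 2.2 or Theorem 2.4.

**Corollary 2.6 (Sample splitting).** Let $\hat m$ be any model, hypothesis or predictor computed from $\mathcal G_{S^c}$. Suppose that, for each fixed $m$, the set $\mathcal C(m,O_S)$ covers a target $\theta(m,\nu)$ with probability at least $1-\alpha$ under $\nu^{\otimes n}$. Then
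$$\Pr\big\{\theta(\hat m,\nu)\in\mathcal C(\hat m,O_S)\big\}\ge1-\alpha-C\sqrt{n/N}.$$

Li and Lunde (2026, Section 5) suggested that splitting might be valid when both parts are small fractions of the population. Only the held-out part has to be small. The training part may consist of all remaining nodes and the network among them, and no buffer between the parts is needed.

**Corollary 2.7 (Non-representative samples).** Given the population, include each node independently with probability $\tau\,a(O_i)$, where $\tau\in[0,1]$ and $a$ takes values in $[0,1]$. The law of the resulting sample is within $C\sqrt\tau$ in total variation of its law for an i.i.d. population.

For an i.i.d. population, the sample given its size is i.i.d. from the law proportional to $a\,d\nu$. So selection on a node's own response or expected degree tilts the marginal law, but it creates no appreciable dependence when $\tau\to0$.

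**Corollary 2.8 (The dependence cannot be detected).** Let $Y_i$ be scalar, and suppose that all of $O_1,\dots,O_N$ are observed but the graph is not.

(a) Any test whose size under $\nu^{\otimes N}$ tends to zero has power tending to zero against the network model.

(b) If $\hat v-\operatorname{Var}(Y_1)\to0$ in probability under $\nu^{\otimes N}$, the same holds under the network model. Hence, unless $N\operatorname{Var}(\bar Y_N)-\operatorname{Var}(Y_1)\to0$, no estimator of the variance of $\sqrt N\,\bar Y_N$ is consistent under both laws.

Part (b) gives a precise form to an impossibility argued informally by Li and Lunde (2026, Section 2.4).

### 2.5 Sharpness

**Proposition 2.9.** Fix $\gamma\in(0,1)$ and let $w\equiv1$.

(a) *The sampling fraction must vanish.* Let $\rho=1$ and $Y_i=\gamma(PY)_i+\varepsilon_i$ with standard Gaussian noise. If $n/N\to c>0$, then $\liminf\mathrm{TV}(\mathrm{Law}(O_S),\nu^{\otimes n})>0$. The same holds for a model satisfying (A1)–(A3), so the order $1/N$ in (2.1) is optimal.

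(b) *Noise is needed.* Let $\rho=1/N$ and $Y_i=\gamma(PY)_i+\xi_i$, a model that can be written so that (A1) and (A2) hold. If $n^2/N\to\infty$, then $\mathrm{TV}(\mathrm{Law}(O_S),\nu^{\otimes n})\to1$.

## 3. Proof outline

Conditional on the graph, the relative entropy can be of order $N$, so the average over the graph must be taken before any estimate is made. The argument has three steps.

**Inserting a node.** Compare the system on $[N]$ with the system on $\{2,\dots,N\}$, evaluated at the *same responses*. Their likelihood ratio is an explicit average $\Lambda$ over the possible neighbor sets of node 1. Each term involves the noise density at node 1, a shift of the residual at each neighbor, and a ratio of Jacobian determinants. The mutual information in (2.1) is at most the integrated entropy of $\Lambda$.

**Tensorizing.** In the smaller system, $\Lambda$ is a function of independent vertex blocks. A modified logarithmic Sobolev inequality bounds its entropy by the squared changes in $\log\Lambda$ when one block is redrawn. These changes are weighted by $\Lambda$, and that weight converts the expectation back into one under the true law. For this reason we need no lower bound on the density of $\nu$ and no exponential moments of the degrees.

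**Deleting a second node.** It remains to show that deleting a node $l$ changes $\log\Lambda$ by about $1/N$. Let $D=1+N\rho$. The deletion changes the other responses by amounts $\delta_j$ whose sum is of order one. A given node $j$ is a neighbor of node 1 with probability at most about $D/N$, and it then enters the likelihood with weight about $1/D$. The two factors cancel, at every sparsity, and leave $N^{-1}\sum_j\delta_j$. Summing the squares over $l$ gives $C/N$. The main work is to prove the same estimate for the determinant, which depends on the whole graph, and for the posterior law of the neighbor set.

## 4. Conclusion

For contracting equilibria with idiosyncratic noise, the validity of network-free inference is a property of the sample itself. It does not have to be established statistic by statistic. The same bound shows that, when the sampling fraction does not vanish, the remaining dependence cannot be learned consistently without the network.

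Several questions remain. For the exactly linear model we still need logarithmic degrees. We have not optimized the total variation rate or the constant $C$, and we do not know whether $\iint w^4$ can be replaced by $\iint w^2$. Realized degrees of the sampled nodes are not among the observations, and designs that follow edges are not covered.

# Appendix

Appendix A fixes notation. Appendix B derives the likelihood ratio and the entropy inequality. Appendix C contains the main estimate, which is deterministic. Appendix D completes the proof of Theorem 2.2, and Appendix E proves the remaining statements.

## A. Notation and conventions

Constants $C\ge1$ depend only on $(\bar\gamma,c_0,K,K_1,q,q')$ and may change from line to line. We set $D=1+N\rho$. Increasing $\bar\gamma$ if necessary, we assume $\bar\gamma\ge1/2$. We write $\operatorname{avg}_J$ for an average over $J$, equal to zero if $J=\emptyset$.

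Jacobian matrices are indexed by nodes and have $q\times q$ blocks as entries. For such a matrix $B$, let $|B|$ be the scalar matrix of block norms, and let $\|B\|_1=\sum_{j,k}|B_{jk}|$. Call $B$ *admissible* if every row sum of $|B|$ is at most $\bar\gamma$. We use three elementary facts.

**(F1)** Let $B$ be admissible. By the Neumann series, $|(I-B)^{-1}|\le(I-|B|)^{-1}$ entrywise, and this matrix has row sums at most $1/(1-\bar\gamma)$. Admissible matrices form a convex set containing $0$, so $\det(I-B)>0$. Put $\mathcal L(B)=\log\det(I-B)$. If $B$ and $B+E$ are admissible, then
$$\mathcal L(B+E)-\mathcal L(B)=-\int_0^1\operatorname{tr}\big[(I-B-\lambda E)^{-1}E\big]\,d\lambda .$$
In particular, $|\mathcal L(B+E)-\mathcal L(B)|\le C\|E\|_1$.

**(F2)** If $X$ is a sum of independent Bernoulli variables with $\mathbb EX=\mu$, then $\mathbb EX^4\le C(1+\mu)^4$ and $\mathbb E(1+X)^{-r}\le C_r(1+\mu)^{-r}$ for $r>0$. The second bound follows from $\Pr(X\le\mu/2)\le e^{-\mu/8}$.

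**(F3)** The walk on any graph satisfies $d_j(P^t)_{jk}=d_k(P^t)_{kj}$. By Jensen's inequality, $\sum_jd_j|(P^tv)_j|^3\le\sum_jd_j|v_j|^3$.

**Lemma A.1 (Density).** Fix the types and the graph on any node set. Then (1.1) has a unique solution, and its density at $y$ is
$$\det\big(I-B(y)\big)\prod_jf\big(y_j-F(\xi_j,M_j(y))\mid\xi_j\big),$$
where $B_{jk}(y)=P_{jk}\nabla F(\xi_j,M_j(y))\nabla\varphi(\xi_k,y_k)$.

*Proof.* The map $y\mapsto(F(\xi_j,M_j(y)))_j$ has Jacobian $B(y)$, which is admissible by (A2). It is therefore a contraction in the norm $\max_j|y_j|$. Hence the map from responses to noise is a $C^1$ bijection with invertible Jacobian $I-B(y)$. Change variables. ∎

## B. The insertion identity and the entropy inequality

Let $V=\{2,\dots,N\}$ and $G=(\xi_V,U_V,Y_V)$, where $U_V=(U_{jk})_{j,k\in V}$. Let $Q$ be the law of $G$ when (1.1) is solved on $V$ alone. **In Appendices B–D, the symbols $d_j$, $P$ and $M_j$ refer to the graph induced on $V$.**

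Define the residuals $e_j=Y_j-F(\xi_j,M_j)$. The blocks
$$\mathcal B_j=\big(\xi_j,\ e_j,\ (U_{jk})_{k\in V,\,k<j}\big),\qquad j\in V,$$
determine $G$ and are determined by it. Under $Q$ the residuals are the noise variables, so the blocks are independent.

Now attach node 1, with type $x$ and response $y$, to a set $J\subseteq V$, keeping $Y_V$ fixed. Define
$$M^J=\operatorname{avg}_{k\in J}\varphi(\xi_k,Y_k),\qquad\zeta_j=F\Big(\xi_j,\frac{d_jM_j+\varphi(x,y)}{d_j+1}\Big)-F(\xi_j,M_j).$$
Let $B^J$ be the matrix of Lemma A.1 for this graph on $[N]$. Row and column 1 of $B^\emptyset$ vanish. Put
$$h(J)=\log f\big(y-F(x,M^J)\mid x\big)+\sum_{j\in J}\log\frac{f(e_j-\zeta_j\mid\xi_j)}{f(e_j\mid\xi_j)}+\mathcal L(B^J)-\mathcal L(B^\emptyset).\tag{B.1}$$
Let $\beta$ be the law of the random subset of $V$ that contains each $j$ independently with probability $p_j=\rho w(x,\xi_j)$. Set
$$\Lambda(x,y;G)=\sum_{J\subseteq V}\beta(J)\,e^{h(J)} .$$

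**Lemma B.1 (Insertion identity).** In the system on $[N]$, the pair $(O_1,G)$ has law $\Lambda(x,y;G)\,dx\,dy\,Q(dG)$.

*Proof.* Given the types and $U_V$, the neighbor set $J$ of node 1 has law $\beta$. Given also $J$, apply Lemma A.1 on $[N]$ and on $V$. The ratio of the two densities is $e^{h(J)}$. Average over $J$. ∎

Let $G^{(l)}$ be obtained from $G$ by replacing $\mathcal B_l$ with an independent draw from its law under $Q$. This changes only the type, the residual and the edges of node $l$. The responses are then recomputed from the equations on $V$.

**Lemma B.2 (Entropy inequality).** With the expectation taken in the system on $[N]$,
$$I(O_1;G)\le\sum_{l\in V}\mathbb E\Big[\big(\log\Lambda(O_1;G)-\log\Lambda(O_1;G^{(l)})\big)^2\Big].$$

*Proof.* Write $\operatorname{Ent}Z=\mathbb E[Z\log Z]-\mathbb EZ\log\mathbb EZ$. By Lemma B.1, $\nu$ has density $\mathbb E_Q\Lambda(x,y;\cdot)$. Replacing the law of $G$ by $Q$ in the definition of mutual information can only increase it, so
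$$I(O_1;G)\le\mathrm{KL}\big(\mathrm{Law}(O_1,G)\,\|\,\nu\otimes Q\big)=\iint\operatorname{Ent}_Q\Lambda(x,y;\cdot)\,dx\,dy .$$

Fix $(x,y)$ and let $Z=\Lambda(x,y;G)$. By (B.1), $|\log Z|\le C(x,y,N)+\sum_j\log\omega(\xi_j,e_j)$. So $Z$ and $\log Z$ are square integrable under $Q$.

For a positive function of independent variables, entropy is subadditive: $\operatorname{Ent}Z\le\sum_l\mathbb E\operatorname{Ent}_lZ$, where $\operatorname{Ent}_l$ integrates over the $l$th variable only (Boucheron, Lugosi and Massart, 2013, Chapter 4). Let $Z'=\Lambda(x,y;G^{(l)})$. By Jensen's inequality and then symmetry,
$$\mathbb E_Q\operatorname{Ent}_lZ\le\mathbb E_Q\big[Z(\log Z-\log Z')\big]=\mathbb E_Q\big[(Z-Z')_+(\log Z-\log Z')\big].$$
Since $Z-Z'\le Z(\log Z-\log Z')$, the right side is at most $\mathbb E_Q[Z(\log Z-\log Z')^2]$. Integrate over $(x,y)$ and apply Lemma B.1. ∎

## C. Deleting one node

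This appendix is deterministic. Fix $(x,y)$, $G$ and $l\in V$. Let $G^-$ be the system on $V\setminus\{l\}$ with the same types, edges and *residuals*. A superscript $-$ marks its responses and the quantities built from them. For convenience, set $\xi_1=x$, $Y_1=Y_1^-=y$ and $Y_l^-=Y_l$.

Suppose we are given vectors $\varepsilon_1,\dots,\varepsilon_N$ with
$$|y-\varepsilon_1|\le K,\qquad|e_j-\varepsilon_j|\le2K\quad(j\in V).\tag{C.1}$$
Put $\eta_j=\eta(\xi_j,\varepsilon_j)$ and $\omega_j=\omega(\xi_j,\varepsilon_j)$. Then $\omega_j\ge\max(1,\eta_j)$ and $|Y_j|+|Y_j^-|\le C\omega_j$. Since $|F|\le K$, every argument of $f(\cdot\mid\xi_j)$ in $h$ or $h^-$ lies in the ball on which $\log f(\cdot\mid\xi_j)$ is $\eta_j$-Lipschitz.

For $j\in V$, let $\bar d_j=1+d_j$, and with $\bar\omega=\operatorname{avg}_V\omega$ define
$$W_j=\omega_1+\omega_l+\bar\omega+\omega_j+(P\omega)_j,\qquad u_j=\mathbf 1\{j=l\}+\frac{W_jA_{jl}}{\bar d_j}.$$
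Let $\bar R=(I-\bar\gamma P)^{-1}$, $a=\bar Ru$ and $b=\bar Ra$. Because $a=u+\bar\gamma Pa$, $b=a+\bar\gamma Pb$ and $\bar\gamma\ge1/2$,
$$u\le a\le b,\qquad Pa\le2a,\qquad Pb\le2b,\qquad a_l\ge1.\tag{C.2}$$

**Proposition C.1 (Deletion bound).** Under (C.1),
$$|\log\Lambda-\log\Lambda^-|\le\Xi_l:=C\sum_{j\in V}W_j^{10}\,p_j\Big[b_j\Big(\frac1{\bar d_j}+\frac1D\Big)+\frac{p_l}{D^2}\Big].$$

We first bound the changes in the responses and in the rows of the Jacobian. We then bound the change in $h(J)$, and finally average over $J$.

### C.1 Neighborhood averages

Fix $j\in V$ and let $n_j=d_j-A_{jl}$. For $s,t\in\{0,1\}$, form the set of neighbors of $j$ in $V\setminus\{l\}$, adding node 1 if $s=1$, and adding node $l$ if $t=1$ and $A_{jl}=1$. Let $\mu^{s,t}$ be the uniform probability on this set, or zero if the set is empty. Its masses are as follows.

| $(s,t)$ | each of the $n_j$ neighbors | node 1 | node $l$ |
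|---|---|---|---|
| $(0,0)$ | $1/n_j$ | $0$ | $0$ |
| $(1,0)$ | $1/(n_j+1)$ | $1/(n_j+1)$ | $0$ |
| $(0,1)$ | $1/(n_j+A_{jl})$ | $0$ | $A_{jl}/(n_j+1)$ |
| $(1,1)$ | $1/(n_j+1+A_{jl})$ | $1/(n_j+1+A_{jl})$ | $A_{jl}/(n_j+2)$ |

Extend $\mu^{s,t}$ bilinearly to $[0,1]^2$. Let $\alpha_j(k)=P_{jk}+\mathbf 1\{k=1\}$, with $P_{j1}=0$, and let $\alpha_j'(k)=\alpha_j(k)+\mathbf 1\{k=l\}$. First and second differences in the table give, entrywise,
$$\mu\le2\alpha_j,\qquad|\partial_s\mu|\le\frac{C\alpha_j}{\bar d_j},\qquad|\partial_t\mu|\le\frac{CA_{jl}\alpha'_j}{\bar d_j},\qquad|\partial_s\partial_t\mu|\le\frac{CA_{jl}\alpha'_j}{\bar d_j^{\,2}}.\tag{C.3}$$
Note that $\sum_k\alpha'_j(k)\omega_k\le W_j$.

**Lemma C.2 (Responses).** Let $\delta_k=|Y_k-Y_k^-|$, so that $\delta_1=\delta_l=0$. Then $\delta\le Ca$ on $V$.

*Proof.* For $j\ne l$, the residuals agree, so $Y_j-Y_j^-$ is the difference of two values of $F(\xi_j,\cdot)$. First replace $Y$ by $Y^-$, keeping the weights $\mu^{0,1}=P_{j\cdot}$. By the contraction in (A2), this changes $F$ by at most $\bar\gamma(P\delta)_j$. Then replace $\mu^{0,1}$ by $\mu^{0,0}$. By (C.3), this changes $F$ by at most $CW_jA_{jl}/\bar d_j$. Thus $\delta\le\bar\gamma P\delta+Cu$. Apply the nonnegative matrix $\bar R$. ∎

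Let $Y^t_k=(1-t)Y_k^-+tY_k$, and define
$$M_j(s,t)=\sum_k\mu^{s,t}(k)\,\varphi(\xi_k,Y^t_k),\qquad c_k(s,t)=\nabla F(\xi_j,M_j(s,t))\,\nabla\varphi(\xi_k,Y_k^t),$$
and $\mathsf B_{jk}(s,t)=\mu^{s,t}(k)\,c_k(s,t)$. Row $j$ of $B^J$ is $\mathsf B_{j\cdot}(\mathbf 1\{j\in J\},1)$. For $j\ne l$ and $l\notin J$, row $j$ of $B^{J,-}$ is $\mathsf B_{j\cdot}(\mathbf 1\{j\in J\},0)$. We pad $B^{J,-}$ with a zero row and column at $l$.

**Lemma C.3 (Rows).** For $j\in V$, $|\zeta_j|\le CW_j/\bar d_j$, and for $j\ne l$, $|\zeta_j-\zeta_j^-|\le CW_ja_j/\bar d_j$. Moreover,
$$|\partial_s\mathsf B_{jk}|\le\frac{CW_j\alpha_j(k)}{\bar d_j},\qquad\sum_k|\partial_t\mathsf B_{jk}|\le Ca_j,\qquad\sum_k|\partial_s\partial_t\mathsf B_{jk}|\le\frac{CW_ja_j}{\bar d_j}.$$

*Proof.* We have $|\varphi(\xi_k,Y_k^t)|\le C\omega_k$ and $|\partial_tY_k^t|=\delta_k$. By (C.2) and Lemma C.2, $W_jA_{jl}/\bar d_j\le a_j$ and $\sum_k\alpha_j(k)\delta_k=(P\delta)_j\le Ca_j$. So (C.3) gives
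$$|\partial_sM_j|\le\frac{CW_j}{\bar d_j},\qquad|\partial_tM_j|\le Ca_j,\qquad|\partial_s\partial_tM_j|\le\frac{Ca_j}{\bar d_j}.$$
Now $\zeta_j$ is the integral of $\partial_sF(\xi_j,M_j(s,1))$ over $s$, and $\zeta_j-\zeta_j^-$ is the integral of $\partial_s\partial_tF(\xi_j,M_j(s,t))$ over the square. This proves the first two claims. By (A2) and the chain rule,
$$|c_k|\le1,\qquad|\partial_sc_k|\le\frac{CW_j}{\bar d_j},\qquad|\partial_tc_k|\le C(a_j+\delta_k),\qquad|\partial_s\partial_tc_k|\le\frac{CW_j(a_j+\delta_k)}{\bar d_j}.$$
The remaining claims follow from the product rule and (C.3). ∎

### C.2 The determinant

**Lemma C.4 (Mixed difference).** For nonempty $J\subseteq V\setminus\{l\}$, the quantity
$$\Theta=\big[\mathcal L(B^J)-\mathcal L(B^\emptyset)\big]-\big[\mathcal L(B^{J,-})-\mathcal L(B^{\emptyset,-})\big]$$
satisfies $|\Theta|\le C\sum_{j\in J}W_jb_j\big(1/\bar d_j+1/|J|\big)$.

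*Proof.* Let $E=B^J-B^\emptyset$. For $\lambda\in[0,1]$, let $B_\lambda=B^\emptyset+\lambda E$ and $R=(I-B_\lambda)^{-1}$. Define $E^-$, $B^-_\lambda$ and $R^-$ in the same way, and let $\Delta=B_\lambda-B^-_\lambda$. By (F1) and the identity $R-R^-=R\Delta R^-$,
$$\Theta=-\int_0^1\Big\{\operatorname{tr}\big[R^-(E-E^-)\big]+\operatorname{tr}\big[ER\Delta R^-\big]\Big\}\,d\lambda .$$

*Step 1: the rows of $E$ and $\Delta$.* Only the rows indexed by $J\cup\{1\}$ of $E$ and $E^-$ are nonzero, and the row sums of $|E|$ are at most 2. For $j\in J$, Lemma C.3 gives
$$|E_{jk}|\le\frac{CW_j\alpha_j(k)}{\bar d_j},\qquad\sum_k|E_{jk}-E^-_{jk}|\le\frac{CW_ja_j}{\bar d_j}.$$
In row 1, $E_{1k}=\mathbf 1\{k\in J\}\,|J|^{-1}\nabla F(x,M^J)\nabla\varphi(\xi_k,Y_k)$. Hence, by Lemma C.2,
$$|E_{1k}|\le\frac{\mathbf 1\{k\in J\}}{|J|},\qquad\sum_k|E_{1k}-E^-_{1k}|\le C\operatorname{avg}_Ja .$$
The first trace is at most $C\|E-E^-\|_1$, which is within the claimed bound.

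Let $\kappa_j$ be the $j$th row sum of $|\Delta|$. Then $\kappa_1\le C\operatorname{avg}_Ja$, and $\kappa_j\le Ca_j$ for $j\in V$. For $j\ne l$ this is Lemma C.3, and for $j=l$ it holds because $\kappa_l\le1\le a_l$.

*Step 2: removing node 1 from the resolvent.* Let $\tilde P$ be the convex combination, with weights $1-\lambda$ and $\lambda$, of the walk matrices on $[N]$ for neighbor sets $\emptyset$ and $J$. It is substochastic, and $|B_\lambda|\le\bar\gamma\tilde P$. Also $\tilde P\le P$ on $V\times V$, and $\tilde P_{1k}\le\mathbf 1\{k\in J\}/|J|$.

So $|R|\le\tilde R:=(I-\bar\gamma\tilde P)^{-1}$. Extend $\bar R$ by zero on row and column 1. Splitting each walk at its first visit to node 1, if there is one, gives
$$\tilde R_{jk}\le\bar R_{jk}+\tilde R_{1k}\qquad(j,k\in[N]).\tag{C.4}$$
Let $\sigma=\tilde R\kappa$. Since $\bar R\kappa\le Cb$ on $V$, (C.4) gives $\sigma_j\le Cb_j+\sigma_1$ for $j\in V$. From $\sigma=\kappa+\bar\gamma\tilde P\sigma$ we get
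$$\sigma_1\le\kappa_1+C\operatorname{avg}_Jb+\bar\gamma\sigma_1 .$$
Therefore $\sigma_1\le C\operatorname{avg}_Jb$.

*Step 3: the second trace.* Its absolute value is at most
$$q\sum_{i,j,k,m}|E_{ij}|\,\tilde R_{jk}\,|\Delta_{km}|\,|R^-_{mi}| .$$
Insert (C.4). In the part with $\bar R_{jk}$, use $|R^-_{mi}|\le C$ and sum over $m$ and $k$. By Step 1 and $Pb\le2b$, this part is at most
$$C\sum_i\sum_{j\in V}|E_{ij}|\,b_j\le C\sum_{i\in J}\frac{W_ib_i}{\bar d_i}+C\operatorname{avg}_Jb .$$
In the part with $\tilde R_{1k}$, sum over $j$ and then over $i$, using the bounded row sums of $|E|$ and $|R^-|$. What remains is at most $C\sigma_1\le C\operatorname{avg}_Jb$. ∎

### C.3 The log-weights

**Lemma C.5.** (a) For $j\in J$, $|h(J)-h(J\setminus\{j\})|\le\log(C\omega_1\omega_j)$. The same holds for $h^-$.

(b) For every $J\subseteq V$,
$$|h(J)-h^-(J\setminus\{l\})|\le C\sum_{j\in J}W_j^2b_j\Big(\frac1{\bar d_j}+\frac1{|J|}\Big)+C\,\mathbf 1\{l\in J\}\sum_{j\in J\setminus\{l\}}\frac{W_j^2}{|J|^2}.$$

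*Proof.* (a) Removing $j$ from $J$ changes the first term of (B.1) by at most $2K\eta_1$ and the sum by at most $2K\eta_j$. It changes only rows 1 and $j$ of $B^J$, so by (F1) the determinant term changes by at most $C$.

(b) Suppose first that $l\notin J$. For $J=\emptyset$ the difference is zero. Otherwise, the first terms of $h(J)$ and $h^-(J)$ differ by at most $C\eta_1\operatorname{avg}_J\delta$. The $j$th terms of the sums differ by at most $\eta_j|\zeta_j-\zeta^-_j|$, because $G$ and $G^-$ have the same residuals. Lemmas C.2–C.4 give
$$|h(J)-h^-(J)|\le C\sum_{j\in J}W_j^2b_j\Big(\frac1{\bar d_j}+\frac1{|J|}\Big).\tag{C.5}$$

Now let $l\in J$ and $J'=J\setminus\{l\}$. Put
$$\vartheta=\frac{\omega_l}{|J|}+\sum_{j\in J'}\frac{\omega_j}{|J|^2}.$$
Then $|M^J-M^{J'}|\le C\vartheta$. The matrices $B^J$ and $B^{J'}$ differ in row 1, by a total of at most $C\vartheta$, and in row $l$, by a total of at most $CW_l/\bar d_l$. Together with $|\zeta_l|\le CW_l/\bar d_l$ and (F1), this gives
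$$|h(J)-h(J')|\le C\omega_1\vartheta+\frac{CW_l^2}{\bar d_l}.$$
Add (C.5) for $J'$. Then use $b_l\ge1$, and $1/|J'|\le2/|J|$ when $J'\ne\emptyset$. ∎

### C.4 Proof of Proposition C.1

Let $g_1(J)=h(J)$ and $g_0(J)=h^-(J\setminus\{l\})$. Then $\Lambda=\sum_J\beta(J)e^{g_1(J)}$ and $\Lambda^-=\sum_J\beta(J)e^{g_0(J)}$. Let $\pi_i$ be the probability proportional to $\beta e^{g_i}$. By Jensen's inequality,
$$\mathbb E_{\pi_0}(g_1-g_0)\le\log\Lambda-\log\Lambda^-\le\mathbb E_{\pi_1}(g_1-g_0).$$
It therefore suffices to average the bound of Lemma C.5(b) under $\pi\in\{\pi_0,\pi_1\}$.

Under $\pi$, the conditional probability of $j\in J$ given $J\setminus\{j\}$ has the form $p_jr/(1-p_j+p_jr)$. By Lemma C.5(a), both $r$ and $1/r$ are at most $C\omega_1\omega_j$. So this probability lies between $p_j/(C\omega_1\omega_j)$ and $C\omega_1\omega_jp_j$.

Let $T\subseteq V$ have one or two elements. The upper bound gives
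$$\pi(T\subseteq J)\le\prod_{j\in T}C\omega_1\omega_jp_j .$$
Given $T\subseteq J$, reveal the other memberships one at a time. The lower bound shows that $|J|$ stochastically dominates $1+X$, where $X$ is a sum of independent Bernoulli variables with means $p_k/(C\omega_1\omega_k)$, $k\in V\setminus T$. By $p_k\ge c_0\rho$ and Cauchy–Schwarz,
$$\mathbb EX\ge\frac{c_0\rho\,(N-3)^2}{C\omega_1\sum_{k\in V}\omega_k}\ge\frac{N\rho}{C\omega_1\bar\omega}.$$
So (F2) gives $\mathbb E_\pi[\,|J|^{-r}\mid T\subseteq J\,]\le C(\omega_1\bar\omega/D)^r$ for $r=1,2$. Therefore
$$\pi(j\in J)\le CW_j^2p_j,\qquad\mathbb E_\pi\frac{\mathbf 1\{j\in J\}}{|J|}\le\frac{CW_j^4p_j}D,\qquad\mathbb E_\pi\frac{\mathbf 1\{j,l\in J\}}{|J|^2}\le\frac{CW_j^8p_jp_l}{D^2},$$
where $j\ne l$ in the last bound. Insert these in Lemma C.5(b). ∎

## D. Proof of Theorem 2.2

*Step 1: reduction to $\Xi_l$.* Work in the system on $[N]$, with $(x,y)=O_1$. We have $|Y_1-\varepsilon_1|\le K$ and $e_j=\varepsilon_j+A_{1j}\zeta_j$. So (C.1) holds for $G$ with the true noise variables. It also holds for $G^{(l)}$ once $\varepsilon_l$ is replaced by the redrawn residual.

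The configurations $G$ and $G^{(l)}$ have the same $G^-$. Proposition C.1, applied to each, gives
$$|\log\Lambda(O_1;G)-\log\Lambda(O_1;G^{(l)})|\le\Xi_l+\Xi_l' .$$
Here $\Xi_l$ is a function of $(\xi,U_V,\varepsilon)$. The variable $\Xi'_l$ is the same function with $(\xi_l,\varepsilon_l,(U_{lk})_{k\in V,k<l})$ replaced by an independent copy, so it has the same law. By Lemma B.2,
$$I(O_1;G)\le4\sum_{l\in V}\mathbb E\,\Xi_l^2.\tag{D.1}$$

*Step 2: integrating out the noise.* Condition on $(\xi,U)$. By (A3) and Minkowski's inequality, every $W_j$ has conditional $L^{22}$ norm at most $C$. By Hölder's inequality, every $W_j^{10}W_k$ then has conditional $L^2$ norm at most $C$. Also $u_k\le W_k(I+P)_{kl}$.

Write $w_j=w(\xi_1,\xi_j)$, so that $p_j\le Dw_j/N$, and set
$$v_j=w_j\Big(1+\frac D{\bar d_j}\Big),\qquad\hat g=\frac1N\sum_{j\in V}w_j .$$
Minkowski's inequality gives
$$\mathbb E[\Xi_l^2\mid\xi,U]^{1/2}\le\frac CN\Big(\sum_{j\in V}v_j\big(\bar R^2(I+P)\big)_{jl}+w_l\,\hat g\Big).\tag{D.2}$$
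By Cauchy–Schwarz and Jensen, $\mathbb E[w_l^2\hat g^2]\le\iint w^4\le K$.

*Step 3: degrees.* Let $g(x)=\int w(x,x')\,dx'\ge c_0$. Given $\xi_j$, the degree $d_j$ is binomial with parameters $N-2$ and $\rho g(\xi_j)$. Put $\theta_j=d_j/D$. By (F2) and (A1), $\mathbb E\theta_j^4\le C$ and $\mathbb E(D/\bar d_j)^{20}\le C$. Hölder's inequality then gives
$$\mathbb Ev_j^2\le C,\qquad\mathbb E\Big[w_j^3\Big(1+\frac D{\bar d_j}\Big)^5\Big]\le C.\tag{D.3}$$

*Step 4: reversibility.* We claim that, uniformly in $t\ge0$,
$$\sum_{l\in V}\mathbb E\Big(\sum_jv_j(P^t)_{jl}\Big)^2\le CN.\tag{D.4}$$
For $t=0$ this is (D.3). For $t\ge1$, let $\tilde v_j=v_j/\theta_j$ if $d_j>0$, and $\tilde v_j=0$ otherwise. By (F3), $\sum_jv_j(P^t)_{jl}=\theta_l(P^t\tilde v)_l$. Hölder's inequality with weights $\theta_l$, followed by (F3), gives
$$\sum_l\theta_l^2(P^t\tilde v)_l^2\le\Big(\sum_l\theta_l^4\Big)^{1/3}\Big(\sum_l\theta_l(P^t\tilde v)_l^3\Big)^{2/3}\le\Big(\sum_l\theta_l^4\Big)^{1/3}\Big(\sum_j\theta_j\tilde v_j^3\Big)^{2/3}.$$
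Since $1/\theta_j\le2D/\bar d_j$ when $d_j>0$, we have $\theta_j\tilde v_j^3\le4w_j^3(1+D/\bar d_j)^5$. Take expectations and use Hölder's inequality and Step 3. This proves (D.4).

*Step 5: conclusion.* We have $\bar R^2(I+P)=\sum_tc_tP^t$, with $c_t\ge0$ and $\sum_tc_t=2/(1-\bar\gamma)^2$. By (D.2), (D.4) and Jensen's inequality over $t$, $\sum_l\mathbb E\,\Xi_l^2\le C/N$. The record $\mathcal G_V$ is a function of $G$, so (D.1) yields (2.1).

By the chain rule, the left side of (2.2) equals
$$\sum_{i\in S}I\big(O_i;\ (O_j)_{j\in S,\,j<i},\ \mathcal G_{S^c}\big).$$
The second argument of each term is a function of $\mathcal G_{[N]\setminus\{i\}}$. By exchangeability and (2.1), each term is at most $C/N$. ∎

## E. Remaining proofs

**Proof of Corollary 2.3.** Part (a) is (2.2) and Pinsker's inequality. For (b), apply data processing to the indicator of an event $E$. This gives
$$\Pr(O_S\in E)\,\log\frac1{\nu^{\otimes n}(E)}\le\log2+C\frac nN .\qquad∎$$

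**Proof of Theorem 2.4.** Let $\Omega=\{\max_i(P|\varepsilon|)_i\le2L\}$. Given the types and the graph, Markov's inequality applied to $\exp(\sum_jA_{ij}|\varepsilon_j|/L)$ shows that $(P|\varepsilon|)_i>2L$ has probability at most $(2e^{-2})^{d_i}\le e^{-d_i}$. Moreover,
$$\mathbb Ee^{-d_i}\le\exp\{-(1-e^{-1})c_0(N-1)\rho\}\le N^{-5/2}.$$
So $\Pr(\Omega^c)\le N^{-3/2}$.

The vector $M=PY$ satisfies $\|M\|_\infty\le\bar\gamma\|M\|_\infty+L+\max_i(P|\varepsilon|)_i$. On $\Omega$, therefore, $\|M\|_\infty\le L':=3L/(1-\bar\gamma)$.

Choose a smooth bounded $\chi$ with bounded derivatives, such that $|\chi'|\le1$ and $\chi(m)=m$ for $|m|\le L'$. The model with $F(x,m)=z(x)+\gamma(x)\chi(m)$ and $\varphi(x,y)=y$ satisfies (A1)–(A3), with constants independent of $N$. On $\Omega$ the linear solution also solves this model, so the two solutions coincide by uniqueness.

The two joint laws therefore differ by at most $N^{-3/2}$ in total variation. The same is true of the two marginals $\nu$, so their $n$-fold products differ by at most $nN^{-3/2}$. Both parts of Corollary 2.3 transfer, because $nN^{-3/2}\le\min\{\sqrt{n/N},\,N^{-1/2}\}$. ∎

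**Proof of Corollaries 2.6–2.8.** For Corollary 2.6, coverage is at least $1-\alpha$ under the product law in Corollary 2.3(a), by conditioning on $\mathcal G_{S^c}$. Coverage under the true law differs by at most the total variation distance.

For Corollary 2.7, first draw a set $S$ by including each node independently with probability $\tau$. Then keep each $i\in S$ with probability $a(O_i)$. The second stage is the same Markov kernel for both populations. So the distance is at most $C\,\mathbb E\sqrt{|S|/N}\le C\sqrt\tau$.

For Corollary 2.8, apply Corollary 2.3(b) with $n=N$ to the rejection region and to the events $\{|\hat v-\operatorname{Var}(Y_1)|>\epsilon\}$. Under $\nu^{\otimes N}$, the variance of $\sqrt N\,\bar Y_N$ is $\operatorname{Var}(Y_1)$, which gives the last claim. ∎

**Proof of Proposition 2.9.** (a) The graph is complete, so $Y$ is centered Gaussian with covariance
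$$(I-\gamma P)^{-2}=a_NI+(b-a_N)\frac{\mathbf 1\mathbf 1^\top}N,\qquad a_N=\Big(1+\frac\gamma{N-1}\Big)^{-2},\quad b=(1-\gamma)^{-2}.$$
The variance of $\sqrt n\,\bar Y_S$ tends to $1+c(b-1)>1$. Under $\nu^{\otimes n}$ it tends to $1$. Both laws are Gaussian, so their distance stays bounded away from zero.

The truncated model in the proof of Theorem 2.4 satisfies (A1)–(A3) and has the same behavior, since the laws change by $o(1)$. A bound $o(1/N)$ in (2.1) would force the distance to vanish, by the chain rule and Pinsker's inequality.

(b) The responses lie in $[0,1/(1-\gamma)]$, so $F$ can be truncated to satisfy (A2). Let $E$ be the event that $Y_i-\xi_i=\gamma Y_j$ for some distinct $i,j\in S$.

The graph is independent of the types. Given the graph, $Y_1$ is a linear combination of the types in which $\xi_1$ has coefficient at least one. So $Y_1$ has no atoms, and $\nu^{\otimes n}(E)=0$.

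In the network model, $E$ occurs whenever $S$ contains an isolated edge. The number $X$ of such edges has mean
$$\mathbb EX=\binom n2\rho(1-\rho)^{2(N-2)}\asymp\frac{n^2}N\to\infty .$$
Two distinct isolated edges are disjoint, and a given pair of disjoint edges is isolated with probability $\rho^2(1-\rho)^{4(N-2)-4}$. Hence $\mathbb EX^2\le\mathbb EX+(1-\rho)^{-4}(\mathbb EX)^2$, and
$$\Pr(O_S\in E)\ge\Pr(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\to1 .\qquad∎$$
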